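\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Trait-dependent branching particle systems with competition and arbitrary offspring laws}
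\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population whose members carry a trait, reproduce, mutate and compete through a bounded kernel. The offspring laws are arbitrary: siblings may receive different traits, and the mean litter size may be infinite. For a continuous kernel we prove that the rescaled population has a superprocess limit, up to its explosion time, if and only if the same population without competition has one.

The limit solves a martingale problem, which we show to be well posed for every Feller branching dynamics and every bounded measurable kernel. In particular no Gaussian branching is needed. This settles the uniqueness question left open by Berzunza, Sturm and Winter, and we also remove the moment conditions from their limit theorem. In place of Girsanov's theorem we use bounds on two variational derivatives of an approximating semigroup, which come from the branching property.
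\end{abstract}

\noindent{\sc Key words and phrases}: competition; interacting particle system; nonlinear superprocess; non-local branching; martingale problem; explosion; limit theorem.

\noindent{\sc Subject Classes}: 60J68; 60J80; 60K35.

\section{Introduction}

Individual-based models of evolution follow each member of a population through reproduction, mutation and death, and let its death rate increase in the presence of competitors. When the population is large and its turnover is fast, one would like to replace such a model by a measure-valued process. For binary reproduction this was done by Fournier and M\'el\'eard \cite{FM}, Champagnat et al.\ \cite{CFM} and Jourdain et al.\ \cite{JMW}. The limits are superprocesses with competition, of the kind studied by Etheridge \cite{Eth}. They do not have the branching property, and their uniqueness is obtained from Dawson's Girsanov theorem \cite{Daw}.

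Many organisms reproduce in bursts. Berzunza, Sturm and Winter \cite{BSW} therefore allowed litters of any size, all of whose members share one trait. Under moment conditions of order $1+\alpha$, $\alpha\in(0,1]$, they proved tightness and showed that limit points solve a martingale problem with branching mechanism
\begin{equation}\label{psi}
\psi(x,z)=-b(x)z+\sigma(x)z^2+\int_0^\infty(e^{-zu}-1+zu)\,\Pi(x,\dd u).
\end{equation}
They obtained uniqueness, and hence convergence, when $\sigma$ is bounded away from zero \cite[Theorems 3 and 4]{BSW}, and left the general case open \cite[Remark 8(d)]{BSW}. (We use the numbering of the arXiv version.) The restriction arises because their change of measure acts on the Gaussian part of the noise. Moreover, their moment conditions imply $\psi(x,z)\le C(z+z^{1+\alpha})$. Together with $\sigma>0$ this forces $\alpha=1$, so convergence is obtained only for offspring laws of finite variance. They also left open the case of siblings that mutate independently \cite[Remark 1]{BSW}.

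In this work we remove these restrictions and determine exactly when a limit exists. We impose no condition on the offspring laws. Theorem \ref{conv} states that, for a continuous competition kernel, the system converges up to explosion if and only if the log-Laplace functionals of the system without competition converge. Theorem \ref{wp} states that the limiting martingale problem is well posed for every Feller branching process and every bounded Borel kernel. The branching may be degenerate, purely discontinuous, non-local or of infinite mean. Examples show that neither the continuity of the kernel nor the words ``up to explosion'' can be omitted from Theorem \ref{conv}.

The main difficulty is uniqueness. Call a function $F(\mu)$ \emph{controlled by $v$} if its first two variational derivatives are bounded in modulus by those of $e^{-\la\mu,v\ra}$. We observe that a branching semigroup maps such a function to one controlled by $V_tv$, where $V_t$ is its cumulant semigroup, with no loss in the constant. Applying the competition for a time $\eta$ costs a factor $1+O(\eta)$, which depends on the kernel only through its supremum. Interlacing the two operations gives approximate solutions of the backward equation with uniformly bounded derivatives, against which any solution of the martingale problem can be tested. Propagating derivative bounds through a product formula is classical for Wright--Fisher diffusions; see Ethier \cite{Et76} and \cite[Section 8.2]{EK}. Uniform derivative bounds for approximating systems are also used by Li, Xiong and Yang \cite{LXY}, for density-dependent quadratic branching on the line.

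For one or finitely many traits, competition with general branching can be treated by time changes or stochastic equations; see Lambert \cite{Lam}, Ma \cite{Ma}, Berestycki et al.\ \cite{BFF}, Foucart \cite{Fou} and Foucart and Rebotier \cite{FR}, and Bansaye et al.\ \cite{BCM} for scaling limits. Evans and Perkins \cite{EP} treated competing super-Brownian motions by historical stochastic calculus. Without competition, our framework is that of Watanabe \cite{Wat}. For non-local branching see \cite{DGL,Li}, and for infinite means and explosion see Zhang and Zhou \cite{ZZ}.

The paper is organized as follows. Section \ref{model} defines the particle system, and Section \ref{results} contains the results and examples. Section \ref{secconv} proves the limit theorem, taking well-posedness for granted. Section \ref{secwp} proves well-posedness. Section \ref{secrest} treats explicit convergence criteria and non-compact trait spaces.

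\section{The individual-based model}\label{model}

The trait space $E$ is a compact metric space. As in \cite{BSW}, a locally compact Polish space is treated through its one-point compactification; see Theorem \ref{noncompact}. Let $\M$ be the space of finite measures on $E$ with the weak topology, and write $\la\mu,f\ra=\int f\,\dd\mu$ and $|\mu|=\la\mu,1\ra$. For $K\in\mathbb N$, a population with traits $x_1,\dots,x_n$ is represented by $\mu=K^{-1}\sum_i\delta_{x_i}$, and $\M^K$ is the set of these measures. The population evolves by two mechanisms.
\begin{enumerate}
\item {\bf Birth, mutation and natural death:} At rate $r_K(x)$, an individual of trait $x$ is replaced by a finite, possibly empty, configuration $\xi=\sum_i\delta_{h_i}$ with law $\Gamma_K(x,\dd\xi)$. The function $r_K\ge0$ is bounded and Borel, and $\Gamma_K$ is any probability kernel. A surviving parent is counted in $\xi$.
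\item {\bf Competition:} In the population $\mu$, an individual of trait $x$ also dies at rate
\[
c[\mu](x)=\int_Ec(x,y)\,\mu(\dd y).
\]
The competition kernel $c:E^2\to[0,\infty)$ is bounded and Borel.
\end{enumerate}

We use the following notation. Let $\Mb=\M\cup\{\infty\}$ be the one-point compactification of $\M$, with $|\infty|=\infty$ and $\mu+\infty=\infty$. Let $\DD=\DD([0,\infty),\Mb)$ be the Skorokhod space. For $\omega\in\DD$ put
\[
\tau_R=\inf\{t:|\omega_t|\ge R\text{ or }|\omega_{t-}|\ge R\},\qquad \zeta=\lim_{R\to\infty}\tau_R .
\]
We call $\zeta$ the explosion time. Let $\omega^\dagger$ be the path equal to $\omega$ on $[0,\zeta)$ and to $\infty$ afterwards. Then $\omega_{t\wedge\tau_R}\to\omega^\dagger_t$ for every $t$, as $R\to\infty$.

The supremum norm is $\|\cdot\|$. For $\rho\ge1$, let $I_\rho$ be the set of Borel functions $f$ on $E$ with $\rho^{-1}\le f\le\rho$. Put $B^+=\bigcup_\rho I_\rho$ and $C^+=B^+\cap C(E)$. On $B^+$ we also use Thompson's metric $\dist(f,g)=\|\log f-\log g\|$. For $f\in B^+$ let
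\[
e_f(\mu)=e^{-\la\mu,f\ra}.
\]
Test functions and their images under the operators below are always set equal to $0$ at $\infty$. By the Stone--Weierstrass theorem, the linear span $\sE$ of $\{e_f:f\in C^+\}$ is dense in $C_0(\M)$.

\subsection{Construction}

The total jump rate is bounded on sets of bounded mass, so the rules above define a minimal jump process $\nu^K$. If its jumps accumulate in finite time, then it visits each set of bounded mass only finitely often, and its mass tends to infinity. We give it the value $\infty$ from then on. Thus $\nu^K$ has paths in $\DD$ and $\nu^K=(\nu^K)^\dagger$.

Let $Z^K$ be the process obtained when $c=0$. For $f\in B^+$ define
\begin{align*}
V^K_tf(x)&=-K\log\EE\big[e_f(Z^K_t)\,\big|\,Z_0^K=\delta_x/K\big],\\
\Psi^K(f)(x)&=Kr_K(x)\int\big(e^{-\la\xi-\delta_x,f\ra/K}-1\big)\,\Gamma_K(x,\dd\xi).
\end{align*}

\begin{lemma}\label{basic}
The maps $V_t^K$ form a semigroup on $B^+$, and $\EE_\mu[e_f(Z_t^K)]=e_{V_t^Kf}(\mu)$ for $\mu\in\M^K$. The curve $t\mapsto V_t^Kf$ is continuously differentiable in the supremum norm, with derivative $-\Psi^K(V_t^Kf)$. Moreover, for $h>0$,
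\begin{equation}\label{contr}
\dist(V_t^Kf,V_t^Kg)\le\dist(f,g),\qquad
\dist(V_t^Kf,f)\le(1+t/h)\sup_{s\le h}\dist(V_s^Kf,f).
\end{equation}
\end{lemma}

\begin{proof}
Put $u_t=\exp(-V_t^Kf/K)$. Considering the event that nothing happens before time $t$, we get $u_t\ge e^{-\|r_K\|t}u_0$ and $1-u_t\ge e^{-\|r_K\|t}(1-u_0)$. Hence $V_t^Kf\in B^+$. The first assertion now follows from the branching and Markov properties.

Conditioning on the first event gives
\[
u_t(x)=u_0(x)+r_K(x)\int_0^t\Big(\int\prod_iu_s(h_i)\,\Gamma_K(x,\dd\xi)-u_s(x)\Big)\dd s.
\]
The integrand is bounded. It is Lipschitz in $u_s$ on $\{0\le u\le a\}$ for $a<1$, because $\sup_nna^{n-1}<\infty$. So $u$ is continuously differentiable, and taking logarithms gives the stated derivative.

Finally, $V_t^K$ is monotone, and Jensen's inequality gives $V_t^K(af)\le aV_t^Kf$ for $a\ge1$. This proves the first inequality in \eqref{contr}. The second follows by cutting $[0,t]$ into intervals of length at most $h$.
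\end{proof}

\subsection{Martingale properties}

The competition part of the generator and its formal limit act on exponentials by
\[
\sB^Ke_f(\mu)=e_f(\mu)\big\la\mu,c[\mu]\,K(e^{f/K}-1)\big\ra,\qquad
\sB_ce_f(\mu)=e_f(\mu)\big\la\mu,c[\mu]f\big\ra.
\]
Since $(1+|\mu|)^3e^{-|\mu|/\rho}$ is bounded, there is a constant $C=C(\rho,\|c\|)$ such that, for $f,g\in I_\rho$,
\begin{equation}\label{bounds}
\begin{gathered}
0\le\sB_ce_f\le\sB^Ke_f\le C,\qquad \sB^Ke_f-\sB_ce_f\le C/K,\\
|e_f-e_g|+|\sB_ce_f-\sB_ce_g|\le C\|f-g\|.
\end{gathered}
\end{equation}

\begin{lemma}\label{mart}
For $f\in C^+$ and $t>0$, the process
\[
e_{V^K_{t-s}f}(\nu_s^K)-\int_0^s\sB^Ke_{V^K_{t-r}f}(\nu^K_r)\,\dd r,\qquad s\in[0,t],
\]
is a bounded martingale.
\end{lemma}

\begin{proof}
The generator of $\nu^K$ maps $e_w$ to $e_w\la\cdot,\Psi^K(w)\ra+\sB^Ke_w$. For $w=V^K_{t-s}f$, the first term cancels the derivative in $s$, by Lemma \ref{basic}. Dynkin's formula therefore gives the claim up to $\tau_R$. We let $R\to\infty$ by bounded convergence, using \eqref{bounds}.
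\end{proof}

\section{The superprocess limit}\label{results}

We first describe the possible limits without competition.

\begin{definition}
A \emph{Feller cumulant semigroup} is a semigroup $(V_t)_{t\ge0}$ of maps from $C^+$ to $C^+$ such that $\|V_tf-f\|\to0$ as $t\to0$, and such that there are probability measures $Q_t(\mu,\cdot)$ on $\Mb$ with $Q_te_f=e_{V_tf}$ for all $f\in C^+$. It is \emph{conservative} if $Q_t(\mu,\M)=1$ for all $t\ge0$ and $\mu\in\M$.
\end{definition}

Then $(Q_t)$ is a Feller semigroup on $\Mb$. It has the branching property: $Q_t(\mu+\mu',\cdot)$ is the convolution of $Q_t(\mu,\cdot)$ and $Q_t(\mu',\cdot)$. The proof of \eqref{contr} applies to $V$, so $t\mapsto V_tf$ is continuous in $C^+$.

\begin{definition}
A process $\nu$ with paths in $\DD$ solves the \emph{$(V,c)$-martingale problem} if $\nu=\nu^\dagger$ and, for all $f\in C^+$ and $t>0$,
\begin{equation}\label{MP}
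M^{f,t}_s=e_{V_{t-s}f}(\nu_s)-\int_0^s\sB_ce_{V_{t-r}f}(\nu_r)\,\dd r,\qquad s\in[0,t],
\end{equation}
is a martingale. We say that $\nu^K$ \emph{converges up to explosion} to a law $\mathbf P$ if the laws of $\nu^K$ are tight on $\DD$ and $\nu^\dagger$ has law $\mathbf P$ for every limit point $\nu$.
\end{definition}

We can now state the two main results.

\begin{theorem}\label{conv}
Let $c$ be continuous. The following are equivalent.
\begin{itemize}
\item[(i)] For every $f\in C^+$, the functions $V_t^Kf(x)$ converge to a continuous function $V_tf(x)$ of $(t,x)$, uniformly on $[0,T]\times E$ for every $T$.
\item[(ii)] For every $\mu\in\M$ there is a law $\mathbf P_\mu$ such that $\nu^K$ converges up to explosion to $\mathbf P_\mu$ whenever the initial states are deterministic and tend to $\mu$.
\end{itemize}
If they hold, then $V$ is a Feller cumulant semigroup. Moreover, whenever $\nu_0^K\to\nu_0$ in law in $\M$, the processes $\nu^K$ converge up to explosion to the solution of the $(V,c)$-martingale problem started from $\nu_0$. If this solution does not explode, they converge to it in law in $\DD$.
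\end{theorem}

Condition (i) does not involve $c$. So (ii) holds for one continuous kernel if and only if it holds for all of them, and in particular for $c=0$.

\begin{theorem}\label{wp}
Let $V$ be any Feller cumulant semigroup and let $c\ge0$ be any bounded Borel kernel. For every initial law on $\M$, the $(V,c)$-martingale problem has a solution, and its law is unique. If $V$ is conservative, the solution does not explode.
\end{theorem}

We next express these results in terms of a mutation generator and a branching mechanism.

\begin{assumption}\label{ass}
The operator $G$ generates a strongly continuous semigroup $(P_t)$ on $C(E)$, and $\mathcal C$ is a core for $G$. The map $\Psi:C^+\to C(E)$ is Lipschitz on $C^+\cap I_\rho$ for every $\rho$.
\end{assumption}

\begin{theorem}\label{gen}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{genconv}
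\|\Psi^K(\phi)-\Psi(\phi)+G\phi\|\to0\qquad\text{for all }\phi\in\mathcal C\cap C^+,
\end{equation}
then condition (i) of Theorem \ref{conv} holds, and $w_t=V_tf$ solves
\begin{equation}\label{LL}
w_t=P_tf-\int_0^tP_{t-s}\Psi(w_s)\,\dd s.
\end{equation}
\item[(b)] Let $V$ be any Feller cumulant semigroup solving \eqref{LL}. A process $\nu=\nu^\dagger$ with paths in $\DD$ solves the $(V,c)$-martingale problem if and only if, for all $\phi\in\mathcal C\cap C^+$,
\begin{equation}\label{classical}
e_\phi(\nu_t)-\int_0^te_\phi(\nu_s)\big\la\nu_s,\Psi(\phi)-G\phi+c[\nu_s]\phi\big\ra\,\dd s\quad\text{is a martingale.}
\end{equation}
\end{itemize}
\end{theorem}

The model of \cite{BSW} is the following special case. An individual of trait $x$ dies naturally at rate $d_K(x)$. At rate $b_K(x)$ it gives birth to a litter whose members share a trait $h$, drawn from $(1-p(x))\delta_x+p(x)m_K(x,\cdot)$. Given $h$, the litter size has generating function $g^K(x,h,\cdot)$. Put
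\[
\psi^K(x,z)=b_K(x)\big(g^K(x,x,e^{-z})-1\big)+d_K(x)(e^z-1).
\]

\begin{corollary}\label{cor}
In this model, let $c$ and $p$ be continuous, and assume the following.
\begin{itemize}
\item[(a)] $K\psi^K(x,z/K)\to\psi(x,z)$ uniformly on $E\times[0,a]$ for every $a$. Here $\psi$ has the form \eqref{psi}, where $b$, $\sigma\ge0$ and, for each Borel set $B$, $\int_B(u\wedge u^2)\Pi(\cdot,\dd u)$ belong to $C(E)$.
\item[(b)] There is an operator $A$ on $C(E)$, with domain $\mathcal C$, such that the closure $G$ of $pA$ generates a strongly continuous semigroup and, for $\phi\in\mathcal C\cap C^+$, uniformly in $x$,
\[
Kb_K(x)\int\big(g^K(x,x,e^{-\phi(x)/K})-g^K(x,h,e^{-\phi(h)/K})\big)\,m_K(x,\dd h)\to A\phi(x).
\]
\end{itemize}
Then the martingale problem \eqref{classical} with $\Psi(\phi)=\psi(\cdot,\phi(\cdot))$ is well posed, and its solutions do not explode. If $\nu_0^K\to\nu_0$ in law in $\M$, then $\nu^K$ converges in law in $\DD$ to the solution started from $\nu_0$.
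\end{corollary}

\begin{remark}
These hypotheses are parts (i), (iv), (v) and (vii) of \cite[Assumption 3]{BSW}. There $A$ is assumed bounded, which makes the condition on $pA$ automatic. For an unbounded Feller generator $A$ the condition holds whenever $p>0$, by \cite{Dor}. We do not need $\inf\sigma>0$, parts (ii), (iii) and (vi) of that assumption, or any moment of $\nu_0^K$.

By It\^o's formula, every solution of the martingale problem $(\mathbf M)$ of \cite{BSW} satisfies \eqref{classical}; see \cite[Corollary 1]{BSW} for the equivalence of the two forms. A solution on $[0,T]$ can be continued beyond $T$, by the existence part of Theorem \ref{wp}. Hence uniqueness holds for $(\mathbf M)$ for every $\sigma\ge0$, including $\sigma\equiv0$.
\end{remark}

\begin{remark}
Here are three examples.
\begin{itemize}
\item[(a)] {\bf Stable litters.} Let $\beta\in(0,1)$ and
\[
g^K(x,h,z)=\frac{(1-z)^{1+\beta}+(1+\beta)z-1}{\beta},\qquad b_K=\beta K^\beta,\qquad d_K=(1+\beta)K^\beta.
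\]
Let $E$ be a torus, let $p=1$, and let the mutation step be centred Gaussian with covariance $d_K^{-1}{\rm Id}$. Corollary \ref{cor} applies with $\psi(x,z)=z^{1+\beta}$ and $A=\frac12\Delta$ on $C^2(E)$.

\item[(b)] {\bf Independent mutation of siblings.} Let the litter size have generating function $g^K(x,x,\cdot)$, and let each child draw its trait independently from $m_K(x,\cdot)$. With $\phi_K=-K\log\int e^{-\phi(h)/K}m_K(\cdot,\dd h)$ we have
\[
\Psi^K(\phi)=K\psi^K(\cdot,\phi_K/K)-Kd_K\,(e^{\phi_K/K}-e^{\phi/K}).
\]
So \eqref{genconv} holds under hypothesis (a) of Corollary \ref{cor}, provided $\phi_K\to\phi$ and $d_K(\phi_K-\phi)\to G\phi$ uniformly for $\phi\in\mathcal C\cap C^+$. The parameters of the first example satisfy this.

\item[(c)] {\bf Mutant litters of infinite mean.} Let $g^K(x,h,z)=1-(1-z)^\beta$ with $\beta\in(0,1)$, $b_K=K^{\beta-1}$, $d_K=0$ and $p=1$, and let $m_K=m$ be weakly continuous in $x$. Then \eqref{genconv} holds with $G=0$ and $\Psi(\phi)=-\int\phi(h)^\beta m(\cdot,\dd h)$. Without competition the limit explodes. If $\beta>1/2$ and $c\ge c_0>0$, then \eqref{classical} with a constant $\phi=z$ gives
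\[
\mathbb P(\zeta\le t)\le\EE[1-e_z(\nu_0)]+\frac{t\,z^{2\beta-1}}{4c_0}\to0\qquad(z\to0).
\]
In this case the limit with competition does not explode, and $\nu^K$ converges in law in $\DD$.
\end{itemize}
\end{remark}

\begin{remark}
The two restrictions in Theorem \ref{conv} cannot be dropped.
\begin{itemize}
\item[(a)] Let $E=\{0,1,2\}$, $c=\mathbf 1_{\{(1,1)\}}$ and $\nu_0^K=\delta_0$. At rate $1/K$, each individual of trait $0$ gives birth to $K^2$ children, of trait $1$ if $K$ is even and of trait $2$ if $K$ is odd. There are no other births and no natural deaths. Then \eqref{genconv} holds with $G=0$ and $\Psi\equiv-\mathbf 1_{\{0\}}$. For odd $K$, we have $|\nu_t^K|\ge K$ with probability at least $1-e^{-t}$. For even $K$, given the birth times, the mean mass $y$ of trait $1$ satisfies $\dot y\le-y^2$ between births. It is thus at most $1/r$ a time $r$ after the last birth, and $|\nu_t^K|$ is tight in $[0,\infty)$. So (i) does not imply convergence after the explosion time.
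\item[(b)] Let $E=[0,1]$, $r_K=0$ and $c(x,y)=\mathbf 1_{\{x=y\}}$. The initial states $\delta_0$ and $K^{-1}\sum_{i=1}^K\delta_{i/K^2}$ have the same limit. The masses at time $t$ converge to $1/(1+t)$ and to $1$, respectively.
\end{itemize}
\end{remark}

Discontinuities of $c$ that the branching process does not charge are harmless. This gives a result for non-compact trait spaces. It covers kernels such as $c(x,y)=e^{-|x-y|^2}$ on $\mathbb R^d$, which have no continuous extension to the compactification.

\begin{theorem}\label{noncompact}
Suppose that (i) holds with $V$ conservative, and that $\nu_0^K\to\nu_0$ in law in $\M$. Let $Z$ be the process with semigroup $(Q_t)$ started from $\nu_0$. Suppose that, for almost every $t$, the set of discontinuities of $c$ is almost surely $Z_t\otimes Z_t$-null. Then $\nu^K$ converges in law in $\DD$ to the solution $\nu$ of the $(V,c)$-martingale problem, and there is a coupling with $\nu_t\le Z_t$ for all $t$.

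In particular, let $E$ be the one-point compactification of $\mathcal X$, and suppose that $Z^K$ and $Z$ have paths in $\DD([0,\infty),\M(\mathcal X))$. Then $\nu^K$ converges in that space for every bounded continuous $c\ge0$ on $\mathcal X^2$.
\end{theorem}

\section{Proof of Theorem \ref{conv}}\label{secconv}

In the first two subsections we assume (i). By \eqref{contr}, for each $f\in C^+$ and $T$ there is $\rho$ such that $V_t^Kf\in I_\rho$ for $t\le T$ and all large $K$. Hence $V_tf\in C^+$. The semigroup property passes to the limit, again by \eqref{contr}. If $Z_0^K\to\mu$, then $\EE[e_f(Z_t^K)]\to e_{V_tf}(\mu)$. Since $\Mb$ is compact, this provides the measures $Q_t(\mu,\cdot)$. So $V$ is a Feller cumulant semigroup.

\subsection{Tightness}\label{sectight}

The following criterion does not use (i), and will serve again in Section \ref{secwp}.

\begin{lemma}\label{tight}
Let $\nu^n$ be Markov processes with paths in $\DD$ and transition operators $T_t^n$. If
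\[
\lim_{h\to0}\limsup_{n\to\infty}\sup_{\theta\le h}\|T^n_\theta e_f-e_f\|=0\qquad\text{for all }f\in C^+,
\]
where the norm is taken over the state space of $\nu^n$, then their laws are tight.
\end{lemma}

\begin{proof}
Since $e_f^2=e_{2f}$,
\[
\EE\big[(e_f(\nu^n_{t+\theta})-e_f(\nu_t^n))^2\,\big|\,\mathcal F_t\big]\le\|T_\theta^ne_{2f}-e_{2f}\|+2\|T^n_\theta e_f-e_f\|.
\]
If $(f_j)$ is dense in $C^+$, then $q(\mu,\mu')^2=\sum_j2^{-j}(e_{f_j}(\mu)-e_{f_j}(\mu'))^2$ defines a metric for the topology of $\Mb$. We obtain $\EE[q(\nu^n_{t+\theta},\nu_t^n)^2\mid\mathcal F_t]\le\gamma_n(h)$ for all $t$ and $\theta\le h$, with constants satisfying $\lim_{h\to0}\limsup_n\gamma_n(h)=0$. On a compact state space this implies tightness \cite[Theorem 3.8.6 and Remark 3.8.7]{EK}.
\end{proof}

For the particle systems, Lemma \ref{mart} and \eqref{bounds} give
\[
|\EE_\mu[e_f(\nu^K_\theta)]-e_f(\mu)|\le C\|V_\theta^Kf-f\|+C\theta
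\]
for $\theta\le1$ and large $K$. So the laws of $\nu^K$ are tight. We have not used the continuity of $c$.

\subsection{Identifying the limit}\label{secid}

Let $\nu$ be a limit point. By (i) and \eqref{bounds}, the martingale of Lemma \ref{mart} differs from the functional \eqref{MP} of $\nu^K$ by a quantity that tends to $0$ uniformly. As $c$ is continuous, the maps $(r,\mu)\mapsto e_{V_rf}(\mu)$ and $(r,\mu)\mapsto\sB_ce_{V_rf}(\mu)$ are bounded and continuous on $[0,t]\times\Mb$. Therefore
\[
\EE\Big[(M_{s'}^{f,t}-M_s^{f,t})\prod_jh_j(\nu_{s_j})\Big]=0
\]
for $h_j\in C(\Mb)$ and times $s_j\le s<s'<t$ at which $\nu$ is almost surely continuous. By right continuity, $M^{f,t}$ is a martingale on $[0,t)$. Applying this to $t'>t$ and letting $t'\downarrow t$, we get the martingale property on $[0,t]$.

Now stop at $\tau_R$ and let $R\to\infty$. Bounded convergence shows that $\nu^\dagger$ solves the $(V,c)$-martingale problem, and Theorem \ref{wp} identifies its law. If the solution does not explode, then $\nu=\nu^\dagger$. This proves that (i) implies (ii) and the remaining assertions.

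\subsection{The converse}

Assume (ii). Fix $f\in C^+$ and $T>0$, and write $w_t^K=V_t^Kf$. Given $K_n\to\infty$ and $x_n\to x$, let $\nu^n$ be the process $\nu^{K_n}$ started from $\delta_{x_n}\in\M^{K_n}$. By (ii), $\nu^n$ converges up to explosion to $\mathbf P_{\delta_x}$.

\paragraph{Step 1: small times.} We claim that
\begin{equation}\label{equi}
\lim_{h\to0}\limsup_{K\to\infty}\sup_{s\le h}\|w_s^K-f\|=0.
\end{equation}
Otherwise there are $\varepsilon\in(0,\frac12\min f)$ and $K_n\to\infty$ such that the first times $h_n$ at which $\|w^{K_n}_{s}-f\|=\varepsilon$ tend to $0$. Choose $x_n$ with $|w_{h_n}^{K_n}(x_n)-f(x_n)|\ge\varepsilon/2$. We may assume that $x_n\to x$. Up to time $h_n$ the functions $w_s^{K_n}$ lie in a fixed $I_\rho$, so Lemma \ref{mart} and \eqref{bounds} give
\[
\big|\exp(-w_{h_n}^{K_n}(x_n))-\EE[e_f(\nu_{h_n}^n)]\big|\le Ch_n.
\]
Tightness in $\DD$ implies that $\nu^n_{h_n}\to\delta_x$ in probability. Thus $w_{h_n}^{K_n}(x_n)\to f(x)$, a contradiction.

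\paragraph{Step 2: upper and lower limits.} By \eqref{equi} and \eqref{contr}, there is $\rho$ with $w_t^K\in I_\rho$ for $t\le T$ and large $K$, and the curves $w^K$ are asymptotically equicontinuous. Put
\[
\overline w_t(x)=\limsup_{K\to\infty,\,y\to x}w_t^K(y),\qquad
\underline w_t(x)=\liminf_{K\to\infty,\,y\to x}w_t^K(y),\qquad
\Theta_t=\|\overline w_t-\underline w_t\|.
\]
The functions $\overline w_t$ and $\underline w_t$ belong to $I_\rho$ and are norm continuous in $t$. They are upper and lower semicontinuous in $x$, respectively. By compactness, any continuous function strictly above $\overline w_t$ is above $w_t^K$ for large $K$, and similarly from below. So, if $\mu_n\to\mu$ in $\M$, every limit point of $\la\mu_n,w_t^{K_n}\ra$ lies between $\la\mu,\underline w_t\ra$ and $\la\mu,\overline w_t\ra$.

The same applies to the measures $c[\mu_n]\mu_n$, which converge to $c[\mu]\mu$. Hence every limit point of $\sB^{K_n}e_{w_t^{K_n}}(\mu_n)$ lies between
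\[
H_t^-(\mu)=e_{\overline w_t}(\mu)\la\mu,c[\mu]\underline w_t\ra
\quad\text{and}\quad
H_t^+(\mu)=e_{\underline w_t}(\mu)\la\mu,c[\mu]\overline w_t\ra.
\]
As in \eqref{bounds}, we have $0\le H_t^+-H_t^-\le C\Theta_t$.

\paragraph{Step 3: a Gronwall inequality.} Fix $x$. Let $t\le T$ be such that, $\mathbf P_{\delta_x}$-almost surely, $\zeta\ne t$ and the path is continuous at $t$. This excludes only countably many $t$. Take any $K_n\to\infty$ and $x_n\to x$. After passing to a subsequence and using Skorokhod's representation, we have $\nu^n\to\nu$ almost surely, where $\nu^\dagger$ has law $\mathbf P_{\delta_x}$. For every $R$,
\[
\tau_R(\nu)\le\liminf_n\tau_R(\nu^n)\le\limsup_n\tau_R(\nu^n)\le\zeta(\nu).
\]
So there are constants $R_n\to\infty$ such that $\zeta_n:=\tau_{R_n}(\nu^n)\to\zeta(\nu)$ in probability in $[0,\infty]$. Since $\nu^n$ is a jump process, $|\nu^n_{\zeta_n}|\ge R_n$ when $\zeta_n<\infty$. Optional stopping in Lemma \ref{mart} gives
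\[
\exp(-w_t^{K_n}(x_n))=\EE[e_f(\nu_t^n);\zeta_n>t]-\EE\int_0^{t\wedge\zeta_n}\sB^{K_n}e_{w^{K_n}_{t-r}}(\nu_r^n)\,\dd r+O(e^{-R_n/\rho}).
\]
The first term tends to $\EE[e_f(\nu_t^\dagger)]$. In the second, the integrand is bounded, and $\nu_r^n\to\nu_r\in\M$ for almost every $r<\zeta(\nu)$. By Step 2 and Fatou's lemma, every limit point of the left side lies between the two numbers
\[
\int_\DD\Big(e_f(\omega_t)-\int_0^tH^\pm_{t-r}(\omega_r)\,\dd r\Big)\mathbf P_{\delta_x}(\dd\omega).
\]
These do not depend on $(K_n,x_n)$. Consequently
\[
e^{-\underline w_t(x)}-e^{-\overline w_t(x)}\le C\int_0^t\Theta_s\,\dd s.
\]
By continuity in $t$, this holds for all $t\le T$ and all $x$. So $\Theta_t\le Ce^\rho\int_0^t\Theta_s\,\dd s$, and $\Theta\equiv0$. It follows that $\overline w_t=\underline w_t$ is continuous and that $w_t^K$ converges to it uniformly on $E$. Asymptotic equicontinuity makes the convergence uniform in $t\le T$. This proves (i). \qed

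\section{Proof of Theorem \ref{wp}}\label{secwp}

We first switch off the competition at large mass and prove well-posedness for the resulting problem. The truncation is removed in Section \ref{secloc}.

\subsection{Derivatives of the branching semigroup}

For $F\in\sE$, let $F'(\mu;x)$ and $F''(\mu;x,y)$ be the first and second derivatives of $F$ at $\mu$ in the directions $\delta_x$ and $\delta_y$. For signed measures $\alpha,\beta$, write $F'(\mu)[\alpha]$ and $F''(\mu)[\alpha,\beta]$ for their integrals against $\alpha$ and $\alpha\otimes\beta$. Let $\sD$ be the completion of $\sE$ for the norm
\[
\|F\|_\sD=\|F\|+\|F'\|+\|F''\|.
\]
Taylor's formula along segments of $\M$ passes to the limit. Thus $\sD$ is a space of functions in $C_0(\M)$ with two bounded continuous derivatives. For $v\in C^+$, let $[F]_v\in[0,\infty]$ be the least constant $N$ such that
\[
|F'(\mu;x)|\le Nv(x)e_v(\mu),\qquad|F''(\mu;x,y)|\le Nv(x)v(y)e_v(\mu)\qquad\text{for all }\mu,x,y.
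\]
In particular $[e_v]_v=1$. The next lemma is the key estimate.

\begin{lemma}\label{key}
$(Q_t)$ is a strongly continuous semigroup on $\sD$, and $[Q_tF]_{V_tv}\le[F]_v$ for all $F\in\sD$ and $v\in C^+$.
\end{lemma}

\begin{proof}
Put $\Delta_\alpha F(\mu)=F(\mu+\alpha)-F(\mu)$ for $\mu,\alpha\in\Mb$. Given $\mu,\alpha,\beta\in\M$, let $X,Y,Y'$ be independent, with laws $Q_t(\mu,\cdot)$, $Q_t(\alpha,\cdot)$ and $Q_t(\beta,\cdot)$. The branching property gives
\begin{equation}\label{diff}
\Delta_\alpha Q_tF(\mu)=\EE[\Delta_YF(X)],\qquad
\Delta_\alpha\Delta_\beta Q_tF(\mu)=\EE[\Delta_Y\Delta_{Y'}F(X)].
\end{equation}
For all $\alpha,\beta\in\Mb$ we have
\[
|\Delta_\alpha F|\le2\|F\|_\sD(1\wedge|\alpha|),\qquad
|\Delta_\alpha\Delta_\beta F|\le4\|F\|_\sD(1\wedge|\alpha|)(1\wedge|\beta|).
\]
Also $\EE[1\wedge|Y|]\le2\EE[1-e_1(Y)]\le2\|V_t1\|\,|\alpha|$. Take $\alpha=\varepsilon\delta_x$ and $\beta=\varepsilon\delta_y$ in \eqref{diff} and let $\varepsilon\to0$. This gives $\|Q_tF\|_\sD\le(1+4\|V_t1\|)^2\|F\|_\sD$ for $F\in\sE$. Since $Q_t\sE\subset\sE$ and $t\mapsto e_{V_tf}$ is continuous in $\sD$, the first assertion follows by density.

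Now let $[F]_v\le1$. Integrating along segments gives
\[
|\Delta_\alpha F(\mu)|\le e_v(\mu)(1-e_v(\alpha)),\qquad
|\Delta_\alpha\Delta_\beta F(\mu)|\le e_v(\mu)(1-e_v(\alpha))(1-e_v(\beta)).
\]
By continuity these hold also when some of $\mu,\alpha,\beta$ equal $\infty$. By \eqref{diff} and independence, $Q_tF$ satisfies the same two inequalities with $V_tv$ in place of $v$. We conclude by taking $\alpha=\varepsilon\delta_x$, $\beta=\varepsilon\delta_y$ and $\varepsilon\to0$.
\end{proof}

\subsection{The truncated martingale problem}

Fix $R>0$. Let $\chi(\mu)\in[0,1]$ be a smooth function of $|\mu|$, equal to $1$ for $|\mu|\le R$ and to $0$ for $|\mu|\ge R+1$. Define the measure
\[
k_c(\mu)(\dd x)=\chi(\mu)\,c[\mu](x)\,\mu(\dd x),\qquad\text{and put}\qquad \sB_c^\chi F(\mu)=-F'(\mu)[k_c(\mu)].
\]
Then $\sB_c^\chi$ is a bounded map from $\sD$ to the bounded Borel functions, and $\sB_c^\chi e_f=\chi\,\sB_ce_f$. Let $\sA$ be the generator of $(Q_t)$ on $\sD$. A process $\nu$ with paths in $\DD$ solves the \emph{truncated martingale problem} if
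\begin{equation}\label{trunc}
F(\nu_s)-\int_0^s(\sA F+\sB_c^\chi F)(\nu_r)\,\dd r
\end{equation}
is a martingale for every $F\in{\rm dom}(\sA)$. For $F\in\sD$ and $s\le t$, put
\[
N_s^{F,t}=Q_{t-s}F(\nu_s)-\int_0^s\sB_c^\chi Q_{t-r}F(\nu_r)\,\dd r.
\]

\begin{lemma}\label{forms}
The process $\nu$ solves the truncated martingale problem if and only if $N^{e_f,t}$ is a martingale for all $f\in C^+$ and $t>0$. In that case, let $\Lambda$ be a bounded operator on $\sD$ and let $(S_t)$ be the semigroup generated by $\sA+\Lambda$. Then, for $F\in\sD$,
\begin{equation}\label{pert}
S_{t-s}F(\nu_s)-\int_0^s(\sB_c^\chi-\Lambda)S_{t-r}F(\nu_r)\,\dd r,\qquad s\in[0,t],
\end{equation}
is a martingale. The same statements hold if all the martingales are stopped at a given stopping time.
\end{lemma}

\begin{proof}
Suppose that the processes \eqref{trunc} are martingales. Let $F\in{\rm dom}(\sA)$ and $u_s=S_{t-s}F$. Then $\sA u_s$ and $\dot u_s=-(\sA+\Lambda)u_s$ are continuous in $\sD$. Along a partition $(s_i)$, write the increments of $u_s(\nu_s)$ as
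\[
\big[u_{s_i}(\nu_{s_{i+1}})-u_{s_i}(\nu_{s_i})\big]+(u_{s_{i+1}}-u_{s_i})(\nu_{s_{i+1}}).
\]
Apply \eqref{trunc} to the bracket and let the mesh tend to $0$. This shows that \eqref{pert} is a martingale, and density extends the conclusion to $F\in\sD$. The case $\Lambda=0$ gives $N^{F,t}$.

Conversely, if all $N^{e_f,t}$ are martingales, then so are all $N^{F,t}$, by density. For $F\in{\rm dom}(\sA)$ and $s\le t$, the relation $Q_{t-s}F-F=\int_s^tQ_{\theta-s}\sA F\,\dd\theta$ and Fubini's theorem show that \eqref{trunc} equals
\[
N_s^{F,t}-\int_0^tN_{s\wedge\theta}^{\sA F,\theta}\,\dd\theta,
\]
which is a martingale. Both arguments apply to the stopped processes.
\end{proof}

\subsection{Competition at Poisson times}

Fix $\bar c\ge\|c\|$. A kernel $a:E^2\to[0,\bar c]$ is \emph{simple} if it is a finite sum $\sum_ia_i(x)\tilde a_i(y)$ with continuous $a_i,\tilde a_i$. Partitions of unity show that every continuous kernel with values in $[0,\bar c]$ is a uniform limit of simple ones. Hence $c$ is a limit of simple kernels in $L^1(m)$, for every finite measure $m$ on $E^2$.

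Let $a$ be simple and $k=k_a$. The derivative of $k$ in the direction $\delta_x$ is the signed measure
\[
k'_x(\mu)=\chi'(\mu;x)\,a[\mu]\mu+\chi(\mu)\,a(\cdot,x)\mu+\chi(\mu)\,a[\mu](x)\delta_x.
\]
The second derivative $k''_{xy}$ is computed in the same way. The total variation norms of $k$, $k'_x$ and $k''_{xy}$ are bounded by a constant $L$ that depends only on $\chi$ and $\bar c$. For $0<\eta\le(1+(R+1)\bar c)^{-1}$ define
\[
\Phi(\mu)=\mu-\eta k(\mu)\in\M,\qquad JF=F\circ\Phi,\qquad\Lambda=(J-{\rm Id})/\eta.
\]
Taylor's formula gives
\begin{equation}\label{taylor}
\|\Lambda F\|\le L\|F\|_\sD,\qquad\|\Lambda F-\sB_a^\chi F\|\le\eta L^2\|F\|_\sD.
\end{equation}

\begin{lemma}\label{kick}
The operator $J$ is bounded on $\sD$. For every $\rho$ there is $\gamma=\gamma(L,\rho)$ such that
\[
[JF]_v\le(1+\gamma\eta)[F]_v\qquad\text{for all }F\in\sD,\ v\in C^+\cap I_\rho.
\]
\end{lemma}

\begin{proof}
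We first check that $Je_f\in\sD$. We have
\[
(Je_f-e_f)(\mu)=e_f(\mu)\Big(\exp\Big(\eta\chi(\mu)\sum_i\la\mu,a_if\ra\la\mu,\tilde a_i\ra\Big)-1\Big).
\]
This vanishes for $|\mu|\ge R+1$, and $C^+$ spans $C(E)$. So it can be written as $g(\la\mu,f_1\ra,\dots,\la\mu,f_n\ra)$ with $f_j\in C^+$ and $g\in C_c^\infty(\mathbb R^n)$. The function $y_1^{-1}g(-\log y_1,\dots,-\log y_n)$ extends smoothly to $[0,1]^n$, and is therefore a $C^2$ limit of polynomials $p_l$. The functions $e_{f_1}p_l(e_{f_1},\dots,e_{f_n})\in\sE$ converge to $Je_f-e_f$ in the norm of $\sD$.

The chain rule gives
\begin{align*}
(JF)'(\mu;x)&=F'(\Phi(\mu))[\delta_x-\eta k'_x],\\
(JF)''(\mu;x,y)&=F''(\Phi(\mu))[\delta_x-\eta k'_x,\delta_y-\eta k'_y]-\eta F'(\Phi(\mu))[k''_{xy}].
\end{align*}
So $J$ is bounded on $\sD$, and these formulas hold for all $F\in\sD$. Let $v\in C^+\cap I_\rho$. The integral of $v$ against the variation of $\delta_x-\eta k_x'$ is at most $(1+\eta L\rho^2)v(x)$. Against the variation of $k''_{xy}$ it is at most $L\rho^3v(x)v(y)$. Finally $e_v(\Phi(\mu))\le e^{\eta L\rho}e_v(\mu)$. Thus
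\[
[JF]_v\le e^{\eta L\rho}\big((1+\eta L\rho^2)^2+\eta L\rho^3\big)[F]_v,
\]
which proves the claim because $\eta\le1$.
\end{proof}

The semigroup generated by $\sA+\Lambda$ on $\sD$ is
\begin{equation}\label{dyson}
S_t=e^{-t/\eta}\sum_{n\ge0}\eta^{-n}\int_{0<s_1<\dots<s_n<t}Q_{s_1}JQ_{s_2-s_1}J\cdots JQ_{t-s_n}\,\dd s_1\cdots\dd s_n.
\end{equation}
The same series defines a Feller semigroup on $C_0(\M)$. It belongs to the process in $\DD$ that follows the branching dynamics and applies $\Phi$ at the times of a Poisson process of rate $1/\eta$. For a bounded Borel function $h\ge0$ on $E^2$, put $F_h(\mu)=e_1(\mu)\la\mu\otimes\mu,h\ra$.

\begin{proposition}\label{unif}
Let $f\in C^+$ and $T>0$. There is a constant $C$, independent of $\eta$ and of the simple kernel $a$, such that for $t\le T$ and all continuous $h\ge0$,
\[
\|S_te_f\|_\sD\le C\qquad\text{and}\qquad S_tF_h\le C\,Q_tF_h.
\]
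\end{proposition}

\begin{proof}
Choose $\rho$ such that $V_tf$ and $V_t1$ belong to $I_\rho$ for $t\le T$. Starting from $[e_f]_f=1$, apply Lemmas \ref{key} and \ref{kick} alternately in \eqref{dyson}. We get
\[
[S_te_f]_{V_tf}\le e^{-t/\eta}\sum_{n\ge0}\frac{(t/\eta)^n}{n!}(1+\gamma\eta)^n=e^{\gamma t}.
\]
Together with $\|S_te_f\|\le1$, this proves the first bound.

Next, $F_h(\mu+\alpha)\ge F_h(\mu)e_1(\alpha)$. By the branching property,
\[
Q_tF_h(\mu+\alpha)\ge Q_tF_h(\mu)\,e_{V_t1}(\alpha).
\]
Applied to the decomposition $\mu=\Phi(\mu)+\eta k(\mu)$, this gives $JQ_tF_h\le e^{\eta L\rho}Q_tF_h$. Use this inequality to remove the factors $J$ in \eqref{dyson} one at a time, from right to left. The result is $S_tF_h\le\exp\big(t(e^{\eta L\rho}-1)/\eta\big)Q_tF_h$.
\end{proof}

\begin{proposition}\label{truncwp}
The truncated martingale problem is well posed for every initial law on $\Mb$.
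\end{proposition}

\begin{proof}
{\bf Uniqueness.} Let $\nu^1,\nu^2$ be solutions with the same initial law. Fix $t$ and $f\in C^+$, and define a finite measure $m$ on $E^2$ by
\[
m(h)=\sum_{i=1,2}\EE\int_0^t\chi(\nu_r^i)\la\nu_r^i\otimes\nu_r^i,h\ra\,\dd r.
\]
Let $a$ be simple. By \eqref{pert}, \eqref{taylor} and Proposition \ref{unif},
\[
\big|\EE[e_f(\nu_t^i)]-\EE[S_te_f(\nu_0^i)]\big|
=\Big|\EE\int_0^t(\sB_c^\chi-\Lambda)S_{t-r}e_f(\nu_r^i)\,\dd r\Big|
\le C\big(\eta+m(|c-a|)\big),
\]
where $C$ does not depend on $\eta$ or $a$. The term $\EE[S_te_f(\nu_0^i)]$ is the same for $i=1,2$, and the right side can be made arbitrarily small. Hence $\nu_t^1$ and $\nu_t^2$ have the same law. Uniqueness of the one-dimensional distributions for every initial law implies uniqueness of the law on $\DD$ \cite[Corollary 4.4.3]{EK}.

{\bf Existence.} Given the law of $\nu_0$, now define the finite measure $m$ by
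\[
m(h)=\int_0^\infty e^{-t}\,\EE[Q_tF_h(\nu_0)]\,\dd t.
\]
Choose simple kernels $a^n\to c$ in $L^1(m)$, and $\eta_n\to0$. Let $\nu^n$ be the corresponding processes \eqref{dyson} started from $\nu_0$, with operators $S_t^n$ and $\Lambda_n$. By \eqref{taylor}, for $\theta\le1$,
\[
\|S^n_\theta e_f-Q_\theta e_f\|\le\int_0^\theta\|\Lambda_nQ_re_f\|\,\dd r\le C\theta.
\]
So Lemma \ref{tight} applies. Let $\nu$ be a limit point. Proposition \ref{unif} gives
\begin{equation}\label{dom}
\EE\int_0^TF_h(\nu_t^n)\,\dd t\le C_T\,m(h)
\end{equation}
for continuous $h\ge0$. Since $F_h\in C_0(\M)$, the same holds for $\nu$. Both sides are finite measures in $h$, so these inequalities extend to Borel $h\ge0$.

Let $F\in{\rm dom}(\sA)$. The process $F(\nu_t^n)-\int_0^t(\sA+\Lambda_n)F(\nu_r^n)\,\dd r$ is a martingale. Fix $j$ and replace $\Lambda_nF$ by the continuous function $\sB^\chi_{a^j}F$. By \eqref{taylor}, \eqref{dom} and $\chi\le e^{R+1}e_1$, the error in $L^1(\mathbb P)$ is at most $C(\eta_n+m(|a^n-a^j|))$ for $t\le T$. Let $n\to\infty$ in the martingale identity, as in Section \ref{secid}. Then replace $a^j$ by $c$, using \eqref{dom} for $\nu$. We find that \eqref{trunc} satisfies the martingale identity up to an error $Cm(|c-a^j|)$. It remains to let $j\to\infty$.
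\end{proof}

\subsection{Localization}\label{secloc}

We use \cite[Theorem 4.6.1]{EK}: if a martingale problem on a Polish space, with bounded continuous test functions and bounded Borel images, is well posed among c\`adl\`ag processes, then the problem stopped when the path or its left limit leaves an open set has a unique solution for each initial law. By Proposition \ref{truncwp}, this applies to the truncated problem at level $R$, stopped at $\tau_R$. Note that $\chi(\nu_r)=1$ for $r<\tau_R$, so $M^{f,t}$ and $N^{e_f,t}$ agree up to $\tau_R$.

\paragraph{Uniqueness.} Let $\nu$ solve the $(V,c)$-martingale problem. By Lemma \ref{forms}, $\nu_{\cdot\wedge\tau_R}$ solves the stopped truncated problem, so its law is determined. Since $\nu_{t\wedge\tau_R}\to\nu_t$ for every $t$, the law of $\nu$ is determined.

\paragraph{Existence.} For $R\in\mathbb N$, let $\nu^R$ solve the stopped truncated problem at level $R$. By uniqueness, $\nu^{R+1}$ stopped at $\tau_R$ has the law of $\nu^R$. By Kolmogorov's extension theorem we may assume that these two processes are equal for every $R$. Put $\zeta=\lim_R\tau_R$. Let $\nu_t=\nu_t^R$ for $t<\tau_R$, and $\nu_t=\infty$ for $t\ge\zeta$.

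By Lemma \ref{forms} and \eqref{bounds}, the processes $M^{f,t}_{\cdot\wedge\tau_R}$ computed from $\nu^R$ are martingales, bounded uniformly in $R$. Doob's upcrossing inequality then shows that, almost surely on $\{\zeta\le t\}$, the process $e_{V_{t-s}f}(\nu_s)$ has a limit as $s\uparrow\zeta$. There are two cases on this event. If $\tau_R<\zeta$ for all $R$, the mass is unbounded near $\zeta$, so the limit is $0$ and $\nu_{\zeta-}=\infty$. If $\tau_R=\zeta$ for some $R$, the same holds for all larger $R$, and $\nu^R_\zeta=\infty$. In both cases $\nu$ is c\`adl\`ag and $\nu^R_{\tau_R}\to\infty$. Letting $R\to\infty$, we conclude that $M^{f,t}$ is a martingale for $\nu$.

\paragraph{Non-explosion.} Since $\sB_ce_f\ge0$, we have $\EE[e_\varepsilon(\nu_t)]\ge\EE[Q_te_\varepsilon(\nu_0)]$ for constants $\varepsilon>0$. Letting $\varepsilon\to0$ gives $\mathbb P(\zeta>t)\ge\EE[Q_t(\nu_0,\M)]$, which equals $1$ if $V$ is conservative. \qed

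\section{Proofs of Theorems \ref{gen} and \ref{noncompact}}\label{secrest}

Theorem \ref{gen} follows from a standard approximation of mild solutions.

\begin{lemma}\label{curve}
Under Assumption \ref{ass}, let $w:[0,T]\to C^+$ be a continuous solution of \eqref{LL}. For every $\varepsilon>0$ there is a continuous, piecewise affine curve $\phi:[0,T]\to\mathcal C\cap C^+$ such that, for all $t$,
\[
\|\phi_t-w_t\|\le\varepsilon,\qquad\|\dot\phi_t-G\phi_t+\Psi(\phi_t)\|\le\varepsilon,
\]
with one-sided derivatives at the nodes.
\end{lemma}

\begin{proof}
Let $U_n=n(n-G)^{-1}$ and $y_t=U_nw_t$. Since $GU_n$ is bounded, $Gy$ is continuous and $\dot y=Gy-U_n\Psi(w)$. The operators $U_n$ tend to the identity uniformly on compact subsets of $C(E)$. So, for large $n$, the curve $y$ lies in the open set $C^+$ and satisfies both inequalities with $\varepsilon/2$. Interpolate $y$ linearly on a fine grid. Then move the finitely many nodal values into $\mathcal C$, by displacements that are small enough in the graph norm.
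\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
(a) Picard iteration gives a maximal solution $w$ of \eqref{LL} in $C^+$, on an interval $[0,T^*)$. Let $T<T^*$ and take $\phi$ from Lemma \ref{curve}. For small $\varepsilon$, it takes values in a set $I_\rho$ that does not depend on $\varepsilon$.

For each $x$, the function $\Psi^K(\cdot)(x)$ is convex. Each segment of $\phi$ can be slightly extended within $\mathcal C\cap C^+$. By \eqref{genconv}, $\Psi^K$ is bounded uniformly in $K$ at the ends of the segment and of its extension. Hence $t\mapsto\Psi^K(\phi_t)(x)$ is Lipschitz uniformly in $K$ and $x$, and \eqref{genconv} holds uniformly along $\phi$.

By Lemma \ref{basic},
\begin{align*}
\dist(V^K_{t+h}f,\phi_{t+h})-\dist(V_t^Kf,\phi_t)&\le\dist(V_h^K\phi_t,\phi_{t+h})\\
&\le h\rho\,\|\dot\phi_t+\Psi^K(\phi_t)\|+o(h)\qquad(h\downarrow0).
\end{align*}
Integrating this bound on the upper right derivative, we get
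\[
\limsup_{K\to\infty}\sup_{t\le T}\dist(V_t^Kf,\phi_t)\le\dist(f,\phi_0)+\rho T\varepsilon.
\]
Thus $V_t^Kf\to w_t$ uniformly on $[0,T]$. If $T^*$ were finite, this convergence and \eqref{contr} would keep $w$ in a fixed set $I_{\rho'}$ on $[0,T^*)$. Then $\Psi(w)$ would be bounded, and by \eqref{LL} $w_t$ would converge in $C^+$ as $t\uparrow T^*$. This contradicts maximality, so $T^*=\infty$.

(b) Suppose that \eqref{classical} holds, and take $\phi$ from Lemma \ref{curve} with $w_s=V_sf$ and $T=t$. The partition argument of Lemma \ref{forms} shows that
\[
e_{\phi_{t-s}}(\nu_s)-\int_0^se_{\phi_{t-r}}(\nu_r)\big\la\nu_r,\dot\phi_{t-r}-G\phi_{t-r}+\Psi(\phi_{t-r})+c[\nu_r]\phi_{t-r}\big\ra\,\dd r
\]
is a martingale. As $\varepsilon\to0$ it converges uniformly to $M^{f,t}$.

Conversely, let $\nu$ solve the $(V,c)$-martingale problem and let $\phi\in\mathcal C\cap C^+$. Then
\[
\EE[e_\phi(\nu_{s+h})\mid\mathcal F_s]=e_{V_h\phi}(\nu_s)+\EE\Big[\int_s^{s+h}\sB_ce_{V_{s+h-r}\phi}(\nu_r)\,\dd r\,\Big|\,\mathcal F_s\Big].
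\]
By \eqref{LL}, $V_h\phi=\phi+h(G\phi-\Psi(\phi))+o(h)$ in norm. Hence $e_{V_h\phi}=e_\phi+he_\phi\la\cdot,\Psi(\phi)-G\phi\ra+o(h)$ uniformly on $\Mb$. Summing along a partition and letting the mesh tend to $0$ gives \eqref{classical}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In this model, $\Psi^K(\phi)(x)$ equals $K\psi^K(x,\phi(x)/K)$ minus $p(x)$ times the left side of the limit in hypothesis (b). So \eqref{genconv} holds. The function $\psi$ is continuous, and it is Lipschitz in $z$ on bounded intervals, uniformly in $x$. This gives Assumption \ref{ass}. Since $|\psi(x,z)|\le Cz$ for $z\le1$, Gronwall's lemma applied to \eqref{LL} shows that $\|V_t\varepsilon\|\to0$ as the constant $\varepsilon$ tends to $0$. So $V$ is conservative, and Theorems \ref{conv}, \ref{wp} and \ref{gen} give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noncompact}]
Couple $\nu^K\le Z^K$ by keeping in $Z^K$ the individuals killed by competition, together with the descendants they would have had. Both sequences are tight by Section \ref{sectight}, and $Z^K$ converges to $Z$ by Theorem \ref{conv} with $c=0$. Any joint limit point $(\nu,Z)$ satisfies $\nu_t\le Z_t$ at common continuity times. So $\nu_t\le Z_t$ and $\nu_{t-}\le Z_{t-}$ for all $t$.

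In particular $\nu$ does not explode. Also, almost surely and for almost every $r$, the measure $\nu_r\otimes\nu_r$ does not charge the discontinuities of $c$. By the portmanteau theorem, the functions $\sB_ce_f$, $f\in C^+$, are continuous at each such $\nu_r$. This is all that the argument of Section \ref{secid} requires. So $\nu$ solves the $(V,c)$-martingale problem, and Theorem \ref{wp} gives the convergence.

For the last assertion, write $E=\mathcal X\cup\{\partial\}$ and extend $c$ by zero. Its discontinuities lie in $E^2\setminus\mathcal X^2$, which $Z_t\otimes Z_t$ does not charge. By domination, $\nu^K$ and $\nu$ have paths in $\DD([0,\infty),\M(\mathcal X))$. This space carries the topology induced by $\DD$, so the convergence holds in it.
\end{proof}

\end{document}
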